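\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
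\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\mean}{mean}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Weak approximation for quadrics: a short proof]
{A short proof of optimal quantitative weak approximation for quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Schindler and Shute showed that the rational points of height at most $B$ on a smooth quadric of dimension at least three equidistribute in adelic neighbourhoods of radius down to $B^{-1/2+\eps}$. We give a short self-contained proof of their theorem, with a smaller error term. It rests on Poisson summation for Gaussians and on quadratic Gauss sums.
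\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about rational points in small adelic neighbourhoods on a quadric. Let $F\in\ZZ[x_0,\ldots,x_n]$ be a non-degenerate indefinite quadratic form with $n\geq4$, and let $V\subseteq\PP^n_\QQ$ be the quadric $F=0$. When ordered by height, the points of $V(\QQ)$ equidistribute in $V(\mathbf{A}_\QQ)$ for Peyre's Tamagawa measure \cite{Peyre}. Huang, Schindler and Shute \cite[Theorem 1.1]{HSS} proved that the points of height at most $B$ still equidistribute in neighbourhoods of radius $B^{-1/2+\eps}$, and they showed that the exponent $\frac12$ cannot be increased. Our aim is to give a simpler proof of their asymptotic formula.

The strategy is as follows. An isometry of $F$ turns the thin region to be studied into a dilate of a fixed region. We approximate the indicator function of that region by an average of Gaussians, and we detect the equation $F=0$ by an identity which is also made of Gaussians. The Fourier transforms that arise are then explicit. A single inequality bounds all the error terms of the circle method, and neither the moduli nor the frequencies have to be split into ranges.

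\subsection{The result for the projective quadric}
We use the setting of \cite{HSS}. Fix $\bxi\in V(\RR)$. By splitting off a hyperbolic plane, fix real coordinates $\bt=M\bx$ in which $\bxi=[1:0:\cdots:0]$ and
\[
F(\bx)=t_0t_1+F_2(\bt'),\qquad \bt'=(t_2,\ldots,t_n).
\]
Put $\|\bx\|_{\bxi}=\max_j|t_j|$, and $H_{\bxi}([\bx])=\|\bx\|_{\bxi}$ for primitive $\bx\in\ZZ^{n+1}$. Fix a box $U_0=\prod_{j=2}^n[a_j,b_j]$ with $a_j<b_j$, and let
\[
\cU(R,\bxi)=\{[\bx]\in V(\RR):t_0\neq0,\ R\bt'/t_0\in U_0\}.
\]
Let $R_0\geq1$ be such that $\max_j|y_j|\leq1$ and $|F_2(\by)|\leq1$ for $\by\in R_0^{-1}U_0$. If $R\geq R_0$, then $\|\bx\|_{\bxi}=|t_0|$ whenever $[\bx]\in\cU(R,\bxi)$.

Let $\cV\subseteq\PP^n_\ZZ$ be given by $F=0$. For an integer $L\geq1$ write $m_p=\ord_pL$, and let $\bLam=(\bLam_p)_{p\mid L}$ with $\bLam_p\in\cV(\ZZ_p)$. Let $\cD(L,\bLam)\subseteq\prod_p\cV(\ZZ_p)$ consist of the points congruent to $\bLam_p$ modulo $p^{m_p}$ for all $p\mid L$. The quantity of interest is
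\[
\cN_V(B)=\#\{P\in V(\QQ)\cap(\cU(R,\bxi)\times\cD(L,\bLam)):H_{\bxi}(P)\leq B\}.
\]
For $R\geq R_0$, the Tamagawa measure of this neighbourhood is
\begin{equation}\label{eq:tam}
\omega^V_{\bxi}(\cU(R,\bxi)\times\cD(L,\bLam))=\frac{\vol(U_0)}{|\det M|R^{n-1}}\prod_p\Bigl(1-\frac1p\Bigr)\omega_p,
\end{equation}
where
\[
\omega_p=\lim_{k\to\infty}p^{-(n-1)k}\#\{P\in\cV(\ZZ/p^k\ZZ):P\equiv\bLam_p\bmod p^{m_p}\}
\]
and the congruence is omitted for $p\nmid L$. This is Peyre's definition written out for a hypersurface \cite[\S5]{Peyre}, with the same normalisation as in \cite{HSS}.

\begin{theorem}\label{thm:V}
Let $n\geq4$, $R\geq R_0$ and $B\geq LR$. Put
\[
X=\frac{B}{(LR)^2},\qquad E=X^{-1/5}+X^{-1}.
\]
Then, uniformly in $R$, $L$ and $\bLam$,
\[
\cN_V(B)=\frac{B^{n-1}}{n-1}\,\omega^V_{\bxi}(\cU(R,\bxi)\times\cD(L,\bLam))\bigl(1+O_\eps(B^\eps E)\bigr).
\]
\end{theorem}

In \cite[Theorem 1.1]{HSS} it is assumed that $(LR)^2\ll B^{1-\tau}$ with $0<\tau<1$. The relative error there is $B^{\eps-(n-3)\tau/(5n-7)}$ for $n\geq5$ and $B^{\eps-2\tau/17}$ for $n=4$. Under that assumption $E\ll B^{-\tau/5}$. Since $\frac{n-3}{5n-7}<\frac15$ and $\frac2{17}<\frac15$, Theorem \ref{thm:V} contains that result, with a better exponent for every $n$.

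\subsection{The result for the affine cone}
Let $\bGam\in(\ZZ/L\ZZ)^{n+1}$ be a zero of $F$ which is non-zero modulo each prime factor of $L$. We define
\begin{multline*}
\cN_W(\bGam;B)=\#\{\bx\in\ZZ^{n+1}\setminus\{\bzero\}:F(\bx)=0,\ \bx\equiv\bGam\bmod L,\\
[\bx]\in\cU(R,\bxi),\ \|\bx\|_{\bxi}\leq B\}.
\end{multline*}
The singular series of this problem is $\fS=\prod_p\sigma_p$, where
\[
\sigma_p=\lim_{k\to\infty}p^{-nk}\#\{\bx\bmod p^k:F(\bx)\equiv0\bmod p^k,\ \bx\equiv\bGam\bmod p^{m_p}\}.
\]
The singular integral, which is the Leray volume \eqref{eq:nu} of the region with $B=1$, is
\[
\cI_R=\frac{2\vol(U_0)}{(n-1)|\det M|R^{n-1}}.
\]

\begin{theorem}\label{thm:W}
Under the hypotheses of Theorem \ref{thm:V}, and uniformly in $R$, $L$ and $\bGam$,
\[
\cN_W(\bGam;B)=B^{n-1}\cI_R\fS\,\bigl(1+O_\eps(B^\eps E)\bigr).
\]
\end{theorem}

This contains \cite[Theorem 1.2]{HSS}. For $X\leq1$ it is only an upper bound, but that bound is what makes the passage to Theorem \ref{thm:V} short.

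\subsection{Comparison with earlier work}
Before \cite{HSS}, growing congruence conditions had been treated in a shorter range by Browning and Loughran \cite{BL}, and shrinking real neighbourhoods for forms of signature $(n,1)$ by Kelmer and Yu \cite{KY}. The case $n=3$, which we do not consider, is the subject of \cite{HSS2}. Huang and de Saxc\'e \cite{HdS} use homogeneous dynamics to reach smaller real neighbourhoods, but only around generic points and without congruence conditions. We know of no proof of the full statement other than the one in \cite{HSS}.

Our proof is again a form of the circle method, and it takes several arithmetic ideas from \cite{HSS}. One divides the equation by $L^2$, as did Sardari \cite{Sardari}. The frequencies then lie in a special lattice (\cite[Proposition 5.2]{HSS}, following \cite{Sardari}), and their number grows linearly with their size \cite[Lemma 5.3]{HSS}. For $n=4$ one needs an extra saving at prime moduli, as in \cite{HB} and \cite[\S4]{HSS}. We prove what we need of these facts below.

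The analytic tools also have precedents. Rescaling by a diagonal isometry is standard in the dynamical approach \cite{FKMS,HdS}. Gaussian weights adapted to $F$ are those of Siegel's theta series, and were used for lattice point problems by G\"otze \cite{Gotze} and by Buterus, G\"otze, Hille and Margulis \cite{BGHM}. Lemma \ref{le:delta} is a Gaussian variant of the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI} and Heath-Brown \cite{HB}, written as a partition of the circle as in Marmon and Vishe \cite[Proposition 1.2]{MV}.

Combining these tools removes the longest parts of \cite{HSS}.
\begin{itemize}
\item Heath-Brown's kernel, and the ``simpler'' and ``harder'' estimates for its oscillatory integrals \cite[\S3]{HSS}, are replaced by Lemma \ref{le:delta} and the exact formula \eqref{eq:I}.
\item The analysis of bad moduli \cite[Proposition 4.6]{HSS} is replaced by Lemma \ref{le:gauss}, which treats all moduli alike.
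\item The separate ranges of moduli and frequencies in \cite[\S\S5--6]{HSS} are replaced by the inequality \eqref{eq:key}.
\item Our weights need not vanish at the vertex of the cone. They are therefore removed in one step, without the decomposition into scales of \cite[\S7.2]{HSS}.
\end{itemize}
No estimate is quoted from any of the papers above. We use only textbook facts: Poisson summation, Fourier inversion, Gauss sums modulo a prime, Hensel's lemma, and the isotropy of $p$-adic forms in at least five variables.

\subsection{Organisation of the article}
Section \ref{se:setup} rescales the problem, states the count with a Gaussian weight (Theorem \ref{thm:gauss}) and proves the $\delta$-identity. The archimedean estimates are in \S\ref{se:int} and the arithmetic ones in \S\ref{se:sums}. In \S\ref{se:proofs} we prove Theorems \ref{thm:gauss}, \ref{thm:W} and \ref{thm:V}, in that order.

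\subsection{Notation and conventions}
Implied constants may depend on $F$, $M$, $U_0$ and on $\eps\in(0,1)$, but on nothing else. We write $\e(x)=\exp(2\pi ix)$. Let $A$ be the Hessian matrix of $F$, and put $D=|\det A|$ and $\langle\bx,\by\rangle=\bx^tA\by$. Thus $F(\bx+\by)=F(\bx)+\langle\bx,\by\rangle+F(\by)$. Throughout,
\[
K=LR,\qquad Q=B/K\geq1,\qquad\text{so that } X=Q/K.
\]
We write $C_q(m)=\sum_{a\bmod q,\,(a,q)=1}\e(am/q)$ for $m\in\ZZ$, and we set $C_q(m)=0$ for $m\in\QQ\setminus\ZZ$. The average of a periodic function over a period is denoted by $\mean$.

\section{Set-up for the Gaussian method}\label{se:setup}

\subsection{Rescaling at the real place}
We use the coordinates
\[
s_0=t_0/R,\qquad s_1=Rt_1,\qquad \bs'=\bt',
\]
in which $F=s_0s_1+F_2(\bs')$ and $\mathrm{d}\bx=|\det M|^{-1}\dd\bs$. Put $u_0=(s_0+s_1)/\sqrt2$ and $u_1=(s_0-s_1)/\sqrt2$, and fix linear forms $u_2,\ldots,u_n$ in $\bs'$ such that $F=\frac12\sum_{j=0}^n\pm u_j^2$. Then $\mathrm{d}\bu=\sqrt D\dd\bx$. All balls and distances in $\RR^{n+1}$ refer to the norm
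\[
|\bx|=(u_0^2+\cdots+u_n^2)^{1/2}\asymp\max_j|s_j|.
\]
The Leray measure $\nu$ on the cone $F=0$ is given, with $\by=\bs'/s_0$, by
\begin{equation}\label{eq:nu}
\mathrm{d}\nu=\frac{\mathrm{d}s_0\dd\bs'}{|\det M|\,|s_0|}=\frac{|s_0|^{n-2}\dd s_0\dd\by}{|\det M|}.
\end{equation}
It is homogeneous of degree $n-1$. With $\kappa=1+\max_{U_0}|F_2|$, let
\[
\Omega=\{\bx\in\RR^{n+1}:0<|s_0|\leq1,\ \bs'/s_0\in U_0,\ |s_1|\leq\kappa|s_0|\}.
\]
On the cone $s_1/s_0=-F_2(\by)$, so the last condition follows from the others. Hence $\nu(\Omega)=R^{n-1}\cI_R$. In the coordinates $\bs$, none of $F$, $|\cdot|$, $\nu$, $\Omega$ depends on $R$.

\subsection{Rescaling at the finite places}
Suppose that for some $p\mid L$ no zero of $F$ in $\ZZ_p^{n+1}$ is congruent to $\bGam$ modulo $p^{m_p}$. Then $\cN_W(\bGam;B)=0$, and $\sigma_p=0$ by compactness, so Theorem \ref{thm:W} holds. We therefore assume that such zeros exist. By the Chinese remainder theorem, $\bGam$ has a representative $\blam\in\ZZ^{n+1}$ with $L^2\mid F(\blam)$. Define a lattice coset and a lattice containing it by
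\[
\cC=\blam/L+\ZZ^{n+1},\qquad \cL=\ZZ\,\blam/L+A^{-1}\ZZ^{n+1}.
\]
Note that $F(\cC)\subseteq L^{-1}\ZZ$. For a function $f$ on $\RR^{n+1}$, put
\[
N(f)=\sum_{\bv\in\cC,\ F(\bv)=0}f(\bv),\qquad \cE(f)=N(f)-L^{n-1}\fS\int f\dd\nu.
\]
The substitution $\bx=L\bv$ gives $\cN_W(\bGam;B)=N(\one_{Q\Omega})$, and therefore
\begin{equation}\label{eq:reduction}
\cN_W(\bGam;B)-B^{n-1}\cI_R\fS=\cE(\one_{Q\Omega}).
\end{equation}

\subsection{The weighted counting result}
For $\Delta>0$ and $\bz\in\RR^{n+1}$ we write
\[
w(\bx)=\exp(-\pi|\bx-\bz|^2/\Delta^2),\qquad h=h(\beta)=(1+\Delta^4\beta^2)^{1/2}\quad(\beta\in\RR).
\]

\begin{theorem}\label{thm:gauss}
For all $\Delta\geq1$ and $\bz\in\RR^{n+1}$,
\[
\cE(w)\ll(L\Delta)^\eps R\,\Delta^{n-3}(\Delta+|\bz|).
\]
\end{theorem}

\subsection{A Gaussian \texorpdfstring{$\delta$}{delta}-symbol}
For $\rho>0$ let
\[
\psi(\rho)=\sum_{k\in\ZZ\setminus\{0\}}\bigl(\exp(-\pi k^2\rho^2/2)-2\exp(-2\pi k^2\rho^2)\bigr).
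\]

\begin{lemma}\label{le:delta}
For $m\in\QQ$ and $\Delta\geq1$,
\begin{equation}\label{eq:delta}
(1-\psi(\Delta))\one_{m=0}=\sum_{q=1}^\infty C_q(m)\int_\RR\psi\Bigl(\frac{qh(\beta)}{\Delta}\Bigr)\e(\beta m)\dd\beta.
\end{equation}
Moreover $\psi(\Delta)<\frac12$, and for all $\rho>0$,
\begin{equation}\label{eq:psi}
\psi(\rho)\ll\exp(-\rho^2),\qquad 1-\psi(\rho)\ll\min(1,\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi\subseteq\RR^2$ be a lattice of covolume $1$, and write $\|\cdot\|$ for the Euclidean norm. The dual of $\Pi$ is its rotation through a right angle, so Poisson summation gives
\[
\sum_{\ell\in\Pi}\exp(-\pi\|\ell\|^2/2)=2\sum_{\ell\in\Pi}\exp(-2\pi\|\ell\|^2).
\]
Separate $\ell=0$ and group the other vectors into lines. This gives $\sum\psi(\|\ell\|)=1$, summed over the primitive $\ell\in\Pi$ up to sign. For $\Pi=\{(q/\Delta,\Delta(q\alpha-a)):q,a\in\ZZ\}$ with $\alpha\in\RR$, the identity reads
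\[
1-\psi(\Delta)=\sum_{q\geq1}\ \sum_{a\in\ZZ,\ (a,q)=1}\psi\Bigl(\frac{q\,h(\alpha-a/q)}{\Delta}\Bigr).
\]
For $m\in\ZZ$, multiplying by $\e(\alpha m)$ and integrating over $0\leq\alpha\leq1$ gives \eqref{eq:delta}. For $m\notin\ZZ$ both sides of \eqref{eq:delta} vanish.

For $\rho\geq1$ the bounds \eqref{eq:psi} are clear, and $\psi(\rho)\leq2\sum_{k\geq1}\exp(-\pi k^2/2)<\frac12$. For $\rho<1$, Poisson summation in $k$ gives
\[
\psi(\rho)-1=\frac{\sqrt2}{\rho}\sum_{k\neq0}\Bigl(\exp\Bigl(-\frac{2\pi k^2}{\rho^2}\Bigr)-\exp\Bigl(-\frac{\pi k^2}{2\rho^2}\Bigr)\Bigr)\ll\rho.\qedhere
\]
\end{proof}

\section{Gaussian integrals and lattice points}\label{se:int}
In this section we evaluate the integrals
\[
I_\beta(\bb)=\int_{\RR^{n+1}}w(\bx)\e(\beta F(\bx)-\langle\bb,\bx\rangle)\dd\bx
\]
and count the points of $\cL$ in a ball. Since $n\geq4$, we have
\begin{equation}\label{eq:h}
\int_\RR h^{-(n-1)/2}\dd\beta\ll\Delta^{-2}.
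\end{equation}

\subsection{The integrals \texorpdfstring{$I_\beta(\bb)$}{I(b)}}

\begin{lemma}\label{le:int}
For every $\Delta>0$ we have
\begin{gather}
|I_\beta(\bb)|=D^{-1/2}\Delta^{n+1}h^{-(n+1)/2}\exp\bigl(-\pi\Delta^2|\bb-\beta\bz|^2/h^2\bigr),\label{eq:I}\\
\int w\dd\nu=\int_\RR I_\beta(\bzero)\dd\beta\ll\Delta^{n-1}.\label{eq:singint}
\end{gather}
In particular, a ball of radius $r$ has $\nu$-measure $O(r^{n-1})$.
\end{lemma}

\begin{proof}
Translate $\bx$ by $\bz$ and use the coordinates $\bu$. Up to a factor of modulus $D^{-1/2}$, the integral $I_\beta(\bb)$ is the product over $j$ of
\[
\int_\RR\exp(-\pi\zeta u^2)\e(-\eta u)\dd u=\zeta^{-1/2}\exp(-\pi\eta^2/\zeta),
\]
with $\zeta=\Delta^{-2}\mp i\beta$ and $\eta=\pm u_j(\bb-\beta\bz)$. As $|\zeta|=h/\Delta^2$ and $\operatorname{Re}(1/\zeta)=\Delta^2/h^2$, we get \eqref{eq:I}.

Next let $J(s_0,\beta)=\int w\,\e(\beta F)\dd s_1\dd\bs'$. The same computation in the variables $u_2,\ldots,u_n$ bounds $|J|$ by a Gaussian in $s_0$ times $h^{-(n-1)/2}$, so $J$ is integrable on $\RR^2$. For fixed $s_0\neq0$, the substitution $m=s_0s_1+F_2(\bs')$ shows that $J(s_0,\beta)=\int_\RR\Phi(m)\e(\beta m)\dd m$, where
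\[
\Phi(m)=\frac1{|s_0|}\int w\Bigl(s_0,\frac{m-F_2(\bs')}{s_0},\bs'\Bigr)\dd\bs'
\]
is continuous and integrable. By Fourier inversion $\int J(s_0,\beta)\dd\beta=\Phi(0)$. Integrating over $s_0$ gives the equality in \eqref{eq:singint}. The bound follows from \eqref{eq:I} and \eqref{eq:h}.
\end{proof}

\subsection{Counting frequencies}

\begin{lemma}\label{le:lattice}
For $\by\in\RR^{n+1}$ and $r>0$, both
\[
\#\{\bc\in\cL\setminus\{\bzero\}:|\bc-\by|\leq r\}\quad\text{and}\quad\sum_{\bc\in\cL\setminus\{\bzero\}}\exp(-\pi|\bc-\by|^2/r^2)
\]
are $O\bigl(K(r+|\by|)(1+r)^n\bigr)$.
\end{lemma}

\begin{proof}
In the coordinates $\bt$, a ball of radius $1$ lies in a box with one side $O(R)$ and the other sides $O(1)$. Since $\cL$ is a union of at most $DL$ cosets of $\ZZ^{n+1}$, the ball contains $O(K)$ points of $\cL$. By covering, this proves the first bound for $r\geq1$.

Let $r<1$, and suppose that the set to be counted has at least two elements. Then $\cL$ has a non-zero vector of norm at most $2r$, and some integer multiple $\bb$ of it satisfies $2r<|\bb|\leq4r$. The translates of our ball by $j\bb$, for $0\leq j\leq1/r$, are disjoint and lie in a ball of radius $5$. Hence our ball contains $O(Kr)$ points of $\cL$. If instead the set has exactly one element $\bc$, then $DL\bc\in\ZZ^{n+1}\setminus\{\bzero\}$, so that $r+|\by|\geq|\bc|\gg\|\bc\|_{\bxi}/R\gg1/K$. The first bound follows in both cases.

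For the second bound, apply the first with the radii $jr$, $j\geq1$, and sum with the weights $\exp(-\pi(j-1)^2)$.
\end{proof}

\section{The exponential sums}\label{se:sums}
The function $\bv\mapsto C_q(F(\bv))$ on $\cC$ is periodic modulo $qL$. Its Fourier coefficients are
\[
S_q(\bc)=\mean_{\bv\in\cC}\,C_q(F(\bv))\,\e(\langle\bc,\bv\rangle/q)\qquad(\bc\in\QQ^{n+1}).
\]
Put $S_q^*=\sup_{\bc}|S_q(\bc)|$. This section proves the following result.

\begin{theorem}\label{thm:sums}
We have $S_q(\bc)=0$ unless $\bc\in\cL$. Moreover,
\begin{gather}
\sum_{q\geq1}q^{1-\eps}S_q^*\ll L^{\eps-1},\label{eq:Ssum}\\
\sum_{q\geq1}S_q(\bzero)=L^{n-1}\fS\asymp L^{-1}.\label{eq:singser}
\end{gather}
\end{theorem}

\subsection{Estimating \texorpdfstring{$S_q(\bc)$}{Sq(c)}}

\begin{lemma}\label{le:gauss}
We have $S_q(\bc)=0$ unless $\bc\in\cL$, and $S_q^*\ll L^{-1}q^{(1-n)/2}$.
\end{lemma}

\begin{proof}
For $m\in L^{-1}\ZZ$ we have $C_q(m)=L^{-1}\sum_a\e(am/q)$, where $a$ runs over $1\leq a\leq qL$ with $(a,q)=1$. Writing $\bv=\blam/L+\by$, we obtain
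\[
|S_q(\bc)|\leq\frac1L\sum_a|T_a|,\qquad T_a=\mean_{\by\in\ZZ^{n+1}}\,\e\Bigl(\frac{aF(\by)+\langle\bc+a\blam/L,\by\rangle}{q}\Bigr).
\]
Translating $\by$ by $q\ZZ^{n+1}$ shows that $T_a=0$ unless $\bc+a\blam/L\in A^{-1}\ZZ^{n+1}$. This condition forces $\bc\in\cL$. If it holds for both $a$ and $a'$, then $L\mid D(a-a')$, because $\blam$ is primitive modulo $L$. So it holds for at most $Dq$ values of $a$. For these values, squaring and differencing gives
\[
|T_a|^2\leq\mean_{\by'}\Bigl|\mean_{\by}\e(a\langle\by',\by\rangle/q)\Bigr|=\frac{\#\{\by'\bmod q:A\by'\equiv\bzero\bmod q\}}{q^{n+1}}\leq\frac{D}{q^{n+1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:five}
Let $q_1$ be the product of the primes $p\nmid2DL$ which divide $q$ exactly once. Then $S_q^*\ll L^{-1}q^{-3/2}q_1^{-1/2}$.
\end{lemma}

\begin{proof}
For $n\geq5$ this follows from Lemma \ref{le:gauss}. Let $n=4$ and $q=q_1q_2$. For $\bv=\blam/L+\by$ we have
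\[
C_q(F(\bv))=C_{q_2}(F(\bv))\prod_{p\mid q_1}C_p(F(\blam+L\by)).
\]
Indeed, both sides vanish if $F(\bv)\notin\ZZ$, and otherwise we use multiplicativity and $C_p(m)=C_p(L^2m)$. The factors have pairwise coprime periods in $\by$. So each Fourier coefficient of the product is a product of Fourier coefficients of the factors.

For $p\mid q_1$, the map $\by\mapsto\blam+L\by$ is an affine bijection modulo $p$. Diagonalise $F$ modulo $p$ and evaluate the five resulting Gauss sums. Each Fourier coefficient of the factor at $p$ then has modulus
\[
p^{-5/2}\Bigl|\sum_{a=1}^{p-1}\Bigl(\frac ap\Bigr)^5\e(k\bar a/p)\Bigr|\leq p^{-2}
\]
for some $k\in\ZZ$, where $a\bar a\equiv1\bmod p$. Thus $S_q^*\leq q_1^{-2}S_{q_2}^*$, and we apply Lemma \ref{le:gauss} to $q_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sums}}
The first assertion is in Lemma \ref{le:gauss}. By Lemma \ref{le:five},
\[
L\sum_qq^{1-\eps}S_q^*\ll\sum_qq^{-1/2-\eps}q_1^{-1/2}\leq\prod_{p\mid2DL}4\prod_{p\nmid2DL}\bigl(1+O(p^{-1-\eps})\bigr)\ll L^\eps,
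\]
which is \eqref{eq:Ssum}.

By Lemma \ref{le:gauss}, $\sum_qS_q(\bzero)$ converges absolutely and is $O(L^{-1})$. Since $\sum_{q\mid d}C_q(m)=d\,\one_{m\in d\ZZ}$, we have
\[
\sum_{q\mid d}S_q(\bzero)=L^{n-1}\,\frac{\#\{\bx\bmod dL^2:\bx\equiv\blam\bmod L,\ dL^2\mid F(\bx)\}}{(dL^2)^n}.
\]
Take $d=\prod_{p\leq Y}p^k$, and let $k\to\infty$ and then $Y\to\infty$. This gives the equality in \eqref{eq:singser}.

It remains to show that $\fS\gg L^{-n}$. For each $p$ there is a primitive zero $\bx_p\in\ZZ_p^{n+1}$ of $F$ congruent to $\blam$ modulo $p^{m_p}$. This holds by assumption if $p\mid L$, and because $n+1\geq5$ otherwise. Let $p^j$ be the largest power of $p$ dividing $A\bx_p$, so that $p^j\mid D$, and let $m=\max(m_p,j+1)$. Then
\[
p^{-m-j}F(\bx_p+p^m\by)=p^{-j}\langle\bx_p,\by\rangle+p^{m-j}F(\by)
\]
reduces to a non-zero linear form modulo $p$. By Hensel's lemma, the class of $\bx_p$ modulo $p^m$ contributes $p^{j-nm}$ to $\sigma_p$. Hence every $\sigma_p$ is positive, $\sigma_p\gg p^{-nm_p}$ for $p\mid2D$, and $\sigma_p\geq p^{-nm_p}$ for the other primes dividing $L$. For $p\nmid2DL$, Gauss sums show that $F$ has $p^n+O(p^{(n+1)/2})$ non-trivial zeros modulo $p$. They are non-singular, so $\sigma_p\geq1-O(p^{-3/2})$. Multiplying these bounds completes the proof. \qed

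\section{Proofs of the main theorems}\label{se:proofs}

\subsection{Proof of Theorem \ref{thm:gauss}}
Write $\rho=qh(\beta)/\Delta$. Apply \eqref{eq:delta} with $m=F(\bv)$, multiply by $w(\bv)$ and sum over $\bv\in\cC$. By \eqref{eq:psi} the result converges absolutely. Poisson summation in $\bv$ and Theorem \ref{thm:sums} give
\[
(1-\psi(\Delta))N(w)=\sum_{q\geq1}\int_\RR\psi(\rho)\sum_{\bc\in\cL}S_q(\bc)I_\beta(\bc/q)\dd\beta.
\]
On the other hand, by \eqref{eq:singint} and \eqref{eq:singser},
\[
L^{n-1}\fS\int w\dd\nu=\sum_{q\geq1}\int_\RR S_q(\bzero)I_\beta(\bzero)\dd\beta.
\]
By \eqref{eq:I}, the difference $\cE'$ of these two expressions satisfies
\[
|\cE'|\leq\Delta^{n+1}\sum_{q\geq1}S_q^*\int_\RR h^{-(n+1)/2}\,\Theta_q(\beta)\dd\beta,
\]
where
\[
\Theta_q(\beta)=|1-\psi(\rho)|+|\psi(\rho)|\sum_{\bc\in\cL\setminus\{\bzero\}}\exp(-\pi|\bc-q\beta\bz|^2/\rho^2).
\]
Since $q|\beta|\leq\rho/\Delta$, Lemma \ref{le:lattice} shows that the sum over $\bc$ is $O(K(1+|\bz|/\Delta)\rho(1+\rho)^n)$. Together with \eqref{eq:psi} this yields
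\begin{equation}\label{eq:key}
\Theta_q(\beta)\ll K\Bigl(1+\frac{|\bz|}\Delta\Bigr)\min(1,\rho)\leq K\Bigl(1+\frac{|\bz|}\Delta\Bigr)\Bigl(\frac q\Delta\Bigr)^{1-\eps}h.
\end{equation}
The sum over $q$ and the integral over $\beta$ now separate. By \eqref{eq:Ssum} and \eqref{eq:h},
\[
\cE'\ll K\Bigl(1+\frac{|\bz|}\Delta\Bigr)\Delta^{n+\eps}\cdot L^{\eps-1}\cdot\Delta^{-2}=(L\Delta)^\eps R\,\Delta^{n-3}(\Delta+|\bz|).
\]
Finally, $(1-\psi(\Delta))\cE(w)=\cE'+\psi(\Delta)L^{n-1}\fS\int w\dd\nu$. The last term is $O(1)$ by \eqref{eq:psi}, \eqref{eq:singint} and \eqref{eq:singser}, and $1-\psi(\Delta)>\frac12$. \qed

\subsection{Proof of Theorem \ref{thm:W} -- Removing the Gaussian weight}
Let $\Sigma_r$ be the set of points at distance at most $r$ from the boundary of $Q\Omega$.

\begin{lemma}\label{le:boundary}
For $r>0$ we have $\nu(\Sigma_r)\ll rQ^{n-2}+r^{n-1}$.
\end{lemma}

\begin{proof}
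By homogeneity we may take $Q=1$. If $r\geq1$, then $\Sigma_r$ lies in a ball of radius $O(r)$ and Lemma \ref{le:int} applies. Let $r<1$, and let $\bx$ be a point of the cone within $r$ of some $\bx^*\in\partial\Omega$. Fix a large constant $C$. Since $|\bx^*|\ll|s_0(\bx^*)|$, the points $\bx$ with $|s_0|\leq Cr$ again lie in a ball of radius $O(r)$.

For the remaining points, the values of each ratio $s_j/s_0$ at $\bx$ and at $\bx^*$ differ by $O(r/|s_0|)=O(1/C)$. As $s_1/s_0=-F_2(\bs'/s_0)$ at $\bx$, the inequality $|s_1|\leq\kappa|s_0|$ is strict at $\bx^*$. So $\bx^*$ satisfies $|s_0|=1$ or $\bs'/s_0\in\partial U_0$. Hence at $\bx$ either $|s_0|=1+O(r)$, or $\by=\bs'/s_0$ is within $O(r/|s_0|)$ of $\partial U_0$. Both $s_0$ and $\by$ are bounded, so by \eqref{eq:nu} these points have measure $O(r)$.
\end{proof}

Let $1\leq\Delta\leq Q$. The function $G_\Delta(\bx)=\sqrt D\,\Delta^{-n-1}\exp(-\pi|\bx|^2/\Delta^2)$ has integral $1$. Put
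\[
f=\one_{Q\Omega}*G_\Delta,\qquad g=\one_{\Sigma_\Delta}*G_{2\Delta}.
\]
Integrating Theorem \ref{thm:gauss} over the centres $\bz$, which satisfy $|\bz|\ll Q$, gives
\[
|\cE(f)|+|\cE(g)|\ll(Q/\Delta)^{n+1}B^\eps R\,\Delta^{n-3}Q=B^\eps L^{-1}Q^{n-1}X^{-1}(Q/\Delta)^4.
\]
Suppose that $\bx$ has distance $r$ from the boundary of $Q\Omega$. Then $\one_{Q\Omega}$ is constant on the open ball of radius $r$ about $\bx$. Also $\Sigma_\Delta$ contains a ball of radius $\Delta$ whose points are all within $r+\Delta$ of $\bx$. Therefore
\[
|\one_{Q\Omega}(\bx)-f(\bx)|\leq\int_{|\by|\geq r}G_\Delta(\by)\dd\by\ll\exp\Bigl(-\frac{\pi r^2}{2\Delta^2}\Bigr)\ll\exp\Bigl(-\frac{\pi(r+\Delta)^2}{4\Delta^2}\Bigr)\ll g(\bx).
\]
Moreover, by Lemma \ref{le:boundary},
\[
\int g\dd\nu\leq\int G_{2\Delta}(\by)\,\nu(\Sigma_{\Delta+|\by|})\dd\by\ll\Delta Q^{n-2}.
\]
As $N$ and $\nu$ are positive, we conclude that
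\[
\cE(\one_{Q\Omega})\ll|\cE(f)|+|\cE(g)|+L^{n-1}\fS\int g\dd\nu\ll\frac{B^\eps Q^{n-1}}{L}\Bigl(\frac1X\Bigl(\frac Q\Delta\Bigr)^4+\frac\Delta Q\Bigr).
\]
Take $\Delta=QX^{-1/5}=KX^{4/5}$ if $X\geq1$, and $\Delta=Q$ otherwise. Then $1\leq\Delta\leq Q$ and the last bracket is $O(E)$. By \eqref{eq:singser} we have $Q^{n-1}/L\asymp B^{n-1}\cI_R\fS$, so Theorem \ref{thm:W} follows from \eqref{eq:reduction}. \qed

\subsection{Proof of Theorem \ref{thm:V} -- Passing to the projective quadric}
Choose $\bGam$ modulo $L$ which represents $\bLam_p$ modulo $p^{m_p}$ for each $p\mid L$, and put
\[
Z(T)=\sum_{\gamma\in(\ZZ/L\ZZ)^\times}\cN_W(\gamma\bGam;T).
\]
Each point counted by $\cN_V(B)$ corresponds to two primitive vectors counted by $Z(B)$. The greatest common divisor of the coordinates of any vector counted by $Z(B)$ is prime to $L$. Thus M\"obius inversion gives
\begin{equation}\label{eq:mob}
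\cN_V(B)=\frac12\sum_{(k,L)=1}\mu(k)Z(B/k).
\end{equation}
Scaling by units shows that all the classes $\gamma\bGam$ have the same singular series $\fS$. They lift to $p$-adic zeros of $F$, so \eqref{eq:singser} applies, and
\[
Z_0:=\varphi(L)B^{n-1}\cI_R\fS\gg L^{-\eps}Q^{n-1}.
\]

For $k\leq Q$ we have $B/k\geq LR$, and Theorem \ref{thm:W} gives
\[
Z(B/k)=Z_0k^{1-n}\bigl(1+O(kB^\eps E)\bigr).
\]
Since $n\geq4$, these errors sum to $O(Z_0B^\eps E)$. Completing the sum of the main terms costs $O(Z_0/Q)$, and $1/Q\leq1/X\leq E$.

For $k>Q$, a vector $\bx$ counted by $Z(B/k)$ gives a non-zero point $\bx/L$ of $\cL$ in $(Q/k)\Omega$. So $Z(B/k)\ll KQ/k=B/k$ by Lemma \ref{le:lattice}. Also $Z(B/k)=0$ unless $k\ll B$. These $k$ therefore contribute $O(B^{1+\eps})$ to \eqref{eq:mob}, which is acceptable because $B=Q^2/X\leq Q^{n-1}E$. After renaming $\eps$, we obtain
\begin{equation}\label{eq:final}
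\cN_V(B)=\frac{Z_0}{2}\prod_{p\nmid L}(1-p^{1-n})\cdot\bigl(1+O(B^\eps E)\bigr).
\end{equation}

It remains to identify the constant. A point of $\cV(\ZZ/p^k\ZZ)$ has $(1-1/p)p^k$ primitive representatives. Hence
\[
\Bigl(1-\frac1p\Bigr)\omega_p=\begin{cases}\varphi(p^{m_p})\sigma_p&\text{if }p\mid L,\\ (1-p^{1-n})\sigma_p&\text{if }p\nmid L.\end{cases}
\]
In the first case we have summed over the classes $\gamma\bGam$ modulo $p^{m_p}$. In the second we have removed the zeros $\bx=p\bx'$, which contribute $p^{n+1}p^{-2n}\sigma_p$ to $\sigma_p$. The real factor in \eqref{eq:tam} equals $\frac{n-1}2\cI_R$. So the main term of \eqref{eq:final} is $\frac{B^{n-1}}{n-1}\omega^V_{\bxi}(\cU(R,\bxi)\times\cD(L,\bLam))$, as required. \qed

\end{document}
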